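\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.2cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{defn}{\textbf{Definition}}
\newtheorem*{ex}{\textbf{Example}}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}

\title[Growth of Sobolev norms on chaotic surfaces]{Growth of Sobolev norms on surfaces with chaotic geodesic flow}
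\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear Schr\"odinger equation with a smooth time-dependent potential on a compact surface. In negative curvature, we prove that $H^s$ norms grow at most like $(t/\log^\alpha t)^{s/2}$ for every $\alpha<1/2$. If the geodesic flow is only ergodic, the growth is $o(t^{s/2})$. This improves the universal rate $t^{s/2}$ with no spectral gap, integrability, smallness, or nonresonance assumption. It follows that periodic driving produces no absolutely continuous Floquet spectrum, whatever the period. We also treat ergodic billiards and rational polygons.
\end{abstract}

\maketitle

\section{Introduction}
The growth of Sobolev norms measures how fast an external force can push a quantum particle to high energy. Let $\M$ be a smooth, compact, connected Riemannian surface without boundary, and let $\Delta\ge0$ be its Laplacian. We consider
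\begin{equation}\label{eq:S}
i\partial_t\psi=\big(\Delta+V(t,x)\big)\psi.
\end{equation}
Throughout, $V$ is a real smooth function on $\R\times\M$ which is bounded together with each of its derivatives. Write $\psi(t)=U(t)\psi(0)$. The propagator $U(t)$ is unitary on $L^2(\M)$ and preserves each Sobolev space $H^s$, which we equip with the norm $\|(1+\Delta)^{s/2}\psi\|_{L^2}$. Differentiating $(\Delta+V(t))^k\psi(t)$ in time, inducting on $k$, and interpolating, one finds the universal bound
\begin{equation}\label{eq:universal}
\|U(t)\|_{H^s\to H^s}\le C_s(1+|t|)^{s/2},\qquad s>0.
\end{equation}
It says that the energy grows at most linearly. See Maspero and Robert \cite{MR} for well-posedness and for abstract bounds of this type.

When the spectrum of $\Delta$ is highly structured, much more is true. The following is due to Bourgain \cite{Bo} and Delort \cite{De1}, and holds in any dimension.

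\begin{thm}[Tori and Zoll manifolds]\label{thm:known}
On the standard torus and on Zoll manifolds,
$$\|U(t)\|_{H^s\to H^s}\le C_{s,\ve}(1+|t|)^\ve\qquad\text{for all }s,\ve>0.$$
\end{thm}

This theorem has been extended to operators with growing spectral gaps \cite{N,MR,BGMR} and to quantum integrable systems \cite{BLM,BL}. There is a parallel theory for potentials of period $T_0$ in time. Howland \cite{H} proved that growing gaps prevent the Floquet operator $U(T_0)$ from having absolutely continuous spectrum; see also Joye \cite{J}. Shrinking gaps were treated by Duclos, Lev, and \v S\v tov\'\i\v cek \cite{DLS}, for small perturbations whose matrix elements decay at a prescribed rate.

These methods do not apply to a negatively curved surface. There is no integrability, and no growing gaps are known: Weyl's law says only that the mean spacing of the eigenvalues is constant. This information alone cannot improve \eqref{eq:universal}. Indeed, the one-dimensional harmonic oscillator has constant spacing, and Delort \cite{De2} constructed a bounded perturbation of it for which the rate $t^{s/2}$ is attained. We are thus led to the following question.

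\begin{question}\label{q}
Suppose that the geodesic flow of $\M$ is chaotic. Can \eqref{eq:universal} be improved for every potential? Does the conclusion of Howland's theorem hold for every period?
\end{question}

We answer both parts affirmatively. To our knowledge, neither was known for any negatively curved surface.

\begin{thm}[Negatively curved surfaces]\label{thm:neg}
Assume that $\M$ has negative curvature. For every $s>0$ and $0<\alpha<1/2$, there is a constant $C=C(\M,V,s,\alpha)$ such that
$$\|U(t)\|_{H^s\to H^s}\le C\left(\frac{|t|}{(\log|t|)^{\alpha}}\right)^{s/2}\qquad\text{for }|t|\ge2.$$
\end{thm}

A qualitative improvement requires much less. Let $G_t$ be the unit speed geodesic flow on $S^*\M$, and let $\mu$ be the normalized Liouville measure. We regard functions on $\M$ as functions on $S^*\M$, and write
$$\Av_T(W)=\frac1T\int_0^TW\circ G_t\,dt.$$

\begin{defn}[Spatial ergodicity]
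We call $G_t$ spatially ergodic if $\|\Av_T(W)\|_{L^2(\mu)}\to0$ as $T\to\infty$ for every continuous function $W$ on $\M$ with mean zero.
\end{defn}

\begin{ex}
Every ergodic flow is spatially ergodic, by von Neumann's theorem. The geodesic flow of a flat torus is spatially ergodic without being ergodic.
\end{ex}

\begin{thm}[Ergodic surfaces]\label{thm:erg}
Assume that $G_t$ is spatially ergodic. Then for every $s>0$,
$$\|U(t)\|_{H^s\to H^s}=o\big(|t|^{s/2}\big)\qquad\text{as }|t|\to\infty.$$
\end{thm}

\begin{cor}[Floquet spectrum]\label{cor:ac}
Assume that $G_t$ is spatially ergodic and that $V$ has period $T_0>0$ in time. Then $U(T_0)$ has no absolutely continuous spectrum.
\end{cor}

Our argument also applies to billiards. Let $\Omega\subset\R^2$ be a bounded domain with piecewise smooth boundary in the sense of \cite{ZZ}. Let $\Delta$ be the Dirichlet Laplacian, and let $H^s$ be the domain of $\Delta^{s/2}$. The billiard flow is defined almost everywhere, so spatial ergodicity still makes sense.

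\begin{thm}[Billiards]\label{thm:bil}
Assume that the billiard flow in $\Omega$ is spatially ergodic, and that $V$ is smooth on $\R\times\overline\Omega$ with bounded derivatives. Then Theorem \ref{thm:erg} holds for $0<s\le2$, and Corollary \ref{cor:ac} holds.
\end{thm}

\begin{rmk}\hfill
\begin{enumerate}
\item The potential may be large and may depend on time in an arbitrary smooth way. In Corollary \ref{cor:ac}, no period is excluded.
\item Theorem \ref{thm:bil} covers the stadium and all other ergodic tables of the above class. It also covers rational polygons. Their spatial ergodicity follows from the theorem of Kerckhoff, Masur, and Smillie \cite{KMS}, as in Marklof and Rudnick \cite{MaRu}.
\item The gain in Theorem \ref{thm:neg} is logarithmic. We do not obtain a power saving, and we do not claim that the bound is optimal. The proof uses dimension two in an essential way.
\end{enumerate}
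\end{rmk}

\subsection*{Outline and organization}
We replace spectral gaps by spectral windows in which the force is weak. On a surface, an energy window of length $K$ contains $O(K)$ eigenvalues on average. Hence an averaged estimate of quantum ergodicity type controls the \emph{operator norm} of $\partial_tV$ on most windows, and so controls every state in them. We call such windows quiet.

Nothing is known about the other windows, and a solution may cross them quickly. We therefore choose a function $f$ which increases only on quiet windows. Since these are plentiful, $f(E)$ is still comparable to $E$. We show that $f(\Delta+V(t))$, after a bounded correction, changes slowly along the evolution. The difficulty is that $f'$ is irregular at all scales larger than $K$, and a direct estimate loses a logarithm, which is more than we gain. The correction removes this loss.

Section \ref{sec:pre} collects the semiclassical and dynamical facts that we use. In Section \ref{sec:quiet}, we show that at least half of the windows are quiet. In Section \ref{sec:energy}, we construct the modified energy. Section \ref{sec:proofs} contains the proofs of the results above and some open questions.

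\subsection*{A note on earlier work}
Smallness of a potential on a spectral window is the spatial averaging condition that Mallet-Paret and Sell \cite{MS} introduced to construct inertial manifolds. The decay on average of near-diagonal matrix elements under ergodicity goes back to Zelditch \cite{Z1} and Sunada \cite{Su}. Proposition \ref{prop:window} adapts the logarithmic-time argument of Zelditch \cite{Z2} and Schubert \cite{Sc}. As in Han \cite{Han} and Hezari and Rivi\`ere \cite{HR}, we keep track of the norm of the observable. The use of functions of the instantaneous Hamiltonian belongs to the adiabatic method \cite{H,J,N}. The passage from Theorem \ref{thm:erg} to Corollary \ref{cor:ac} is Guarneri's argument \cite{G}.

\section{Semiclassical analysis and geodesic flows}\label{sec:pre}
We write $\|\cdot\|$ for both the $L^2$ norm and the operator norm on $L^2$. Let $\{u_j\}_{j\ge0}$ be a real orthonormal basis with $\Delta u_j=E_ju_j$ and $E_0\le E_1\le\cdots$.

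\subsection{Quantization}
Let $\Phi_t$ be the Hamiltonian flow of $|\xi|^2$ on $T^*\M$. On $\{|\xi|=r\}$, it is the geodesic flow with speed $2r$. Fix a semiclassical quantization $\Op$ which sends real symbols to self-adjoint operators. Fix also $\phi\in C_0^\infty((1/4,4))$ with $0\le\phi\le1$ and $\phi=1$ on $[1/2,3]$.

There is an integer $m_0\ge1$ with the following properties; see Zworski \cite[Chapters 14 and 15]{Zw}. Write $|\cdot|_*$ for the $C^{m_0}$ norm. For $0<h\le1$, $W\in C^\infty(\M)$, and smooth symbols $a,b$ supported in $\{1/2\le|\xi|\le2\}$,
\begin{gather}
\|\Op(a)\|\le C|a|_*,\qquad\|\Op(a)\Op(b)-\Op(ab)\|\le Ch|a|_*|b|_*,\label{eq:product}\\
\big\|W\phi(h^2\Delta)-\Op\big(W\phi(|\xi|^2)\big)\big\|\le Ch|W|_*,\label{eq:cutoff}\\
\Big|(2\pi h)^2\tr\big(\phi(h^2\Delta)\Op(a)\big)-\int_{T^*\M}\phi(|\xi|^2)\,a\,dx\,d\xi\Big|\le Ch|a|_*.\label{eq:trace}
\end{gather}
We also have $|a\circ\Phi_t|_*\le Ce^{C|t|}|a|_*$. Together with the commutator formula and Duhamel's principle, this gives Egorov's theorem in the form
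\begin{equation}\label{eq:Egorov}
\big\|e^{ith\Delta}\Op(a)e^{-ith\Delta}-\Op(a\circ\Phi_t)\big\|\le Che^{C|t|}|a|_*,\qquad t\in\R.
\end{equation}
Finally, Weyl's law gives
\begin{equation}\label{eq:Weyl}
\#\{j:E_j\le E\}\le C(1+E),\qquad E\ge0.
\end{equation}

\subsection{Moments of time averages}
Hezari and Rivi\`ere \cite[Section 2.1 and Appendix A]{HR} prove the following for all H\"older functions on $S^*\M$. We state only the case that we need.

\begin{thm}\label{thm:moments}
Assume that $\M$ has negative curvature, and let $p\ge1$ be an integer. For all $T>0$ and all real $W\in C^1(\M)$ with mean zero,
$$\|\Av_T(W)\|_{L^{2p}(\mu)}\le C_p\,T^{-1/2}\|W\|_{C^1}.$$
\end{thm}

\section{Quiet windows}\label{sec:quiet}
For $K\ge1$ and $n\in\N$, let
$$\Pi_n=\mathbf 1_{[(n-1)K,(n+2)K)}(\Delta).$$
For $\Lambda\ge4K$, let $\I(\Lambda,K)$ be the set of $n$ such that $[nK,(n+1)K)\subset[\Lambda,2\Lambda]$. Then
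\begin{equation}\label{eq:count}
\frac{\Lambda}{2K}\le\#\I(\Lambda,K)\le\frac\Lambda K.
\end{equation}

\begin{defn}[Quiet windows]
Let $\W$ be a family of bounded functions, and let $K\ge1$, $\ve>0$, and $\Lambda_0\ge4K$. An index $n$ is \emph{quiet} if $\|\Pi_nW\Pi_n\|\le\ve$ for every $W\in\W$. We say that $\W$ has property $\mathrm Q(K,\ve,\Lambda_0)$ if, for each $\Lambda\ge\Lambda_0$, at least half of the indices in $\I(\Lambda,K)$ are quiet.
\end{defn}

\subsection{An averaged estimate}
The next proposition holds on any $\M$.

\begin{prop}\label{prop:window}
Let $p\ge1$ be an integer. There is $C$ such that for all real $W\in C^\infty(\M)$, $\Lambda\ge16$, $1\le K\le\Lambda^{1/4}$, and $T\ge1$,
$$\Big(\frac1\Lambda\sum_{n\in\I(\Lambda,K)}\|\Pi_nW\Pi_n\|^{2p}\Big)^{\frac1{2p}}\le C\sup_{T'\ge T}\|\Av_{T'}(W)\|_{L^{2p}(\mu)}+C\Lambda^{-\frac1{4p}}e^{CT}|W|_*.$$
\end{prop}

\begin{proof}
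Put $h=\Lambda^{-1/2}$. The windows with $n\in\I(\Lambda,K)$ lie in $[\Lambda/2,3\Lambda]$ and overlap at most three times. Hence
\begin{equation}\label{eq:overlap}
\phi(h^2\Delta)\Pi_n=\Pi_n,\qquad\sum_{n\in\I(\Lambda,K)}\Pi_n\le3\phi(h^2\Delta).
\end{equation}

\noindent\textbf{Step 1}. For an operator $A$, write
$$\langle A\rangle_T=\frac1T\int_0^Te^{ith\Delta}Ae^{-ith\Delta}\,dt.$$
On the range of $\Pi_n$, the operator $e^{ith\Delta}$ differs from the scalar $e^{ithnK}$ by at most $2hK|t|$. Therefore
\begin{equation}\label{eq:freeze}
\big\|\Pi_n\big(W-\langle W\rangle_T\big)\Pi_n\big\|\le4hKT\|W\|_{L^\infty}.
\end{equation}
Define
$$b=\frac1T\int_0^T\big(W\phi(|\xi|^2)\big)\circ\Phi_t\,dt,\qquad B=\Op(b).$$
Then $B$ is self-adjoint and $|b|_*\le Ce^{CT}|W|_*$. By \eqref{eq:cutoff}, \eqref{eq:Egorov}, \eqref{eq:freeze}, and $K\le h^{-1/2}$,
\begin{equation}\label{eq:WB}
\|\Pi_n(W-B)\Pi_n\|\le Ch^{1/2}e^{CT}|W|_*.
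\end{equation}

\noindent\textbf{Step 2}. If $\Pi_n\ne0$, choose a unit vector $v$ in its range with $|\langle Bv,v\rangle|=\|\Pi_nB\Pi_n\|$. Jensen's inequality for the spectral measure of $B$ gives
$$\|\Pi_nB\Pi_n\|^{2p}\le\langle B^{2p}v,v\rangle\le\tr(\Pi_nB^{2p}).$$
We sum over $n$ using \eqref{eq:overlap}, and then apply \eqref{eq:product}, \eqref{eq:trace}, and \eqref{eq:Weyl}:
$$h^2\sum_{n\in\I(\Lambda,K)}\|\Pi_nB\Pi_n\|^{2p}\le3h^2\tr\big(\phi(h^2\Delta)B^{2p}\big)\le C\int_{T^*\M}b^{2p}\,dx\,d\xi+Ch|b|_*^{2p}.$$
On $\{|\xi|=r\}$, we have $b(x,\xi)=\phi(r^2)\Av_{2rT}(W)(x,\xi/r)$, and $2rT\ge T$ on the support of $b$. Thus the last integral is at most $C\sup_{T'\ge T}\|\Av_{T'}(W)\|_{L^{2p}(\mu)}^{2p}$. Since $\#\I(\Lambda,K)\le\Lambda=h^{-2}$, the proposition follows from \eqref{eq:WB} and the triangle inequality in $\ell^{2p}$.
\end{proof}

\subsection{Uniformity in the potential}
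We need windows that are quiet for all the functions $\partial_tV(t,\cdot)$ at once.

\begin{cor}\label{cor:quiet}
Let $\W$ be a family of real functions with mean zero which is bounded in $C^m(\M)$ for every $m$.
\begin{enumerate}
\item If $G_t$ is spatially ergodic, then for all $K\ge1$ and $\ve>0$ there is $\Lambda_0$ such that $\W$ has property $\mathrm Q(K,\ve,\Lambda_0)$.
\item If $\M$ has negative curvature and $p\ge1$ is an integer, then there is $C_1$ such that, for all large $\Lambda_0$, the family $\W$ has property $\mathrm Q(K,\ve,\Lambda_0)$ with
$$K=\log\Lambda_0,\qquad\ve=C_1(\log\Lambda_0)^{-\frac12+\frac1{2p}}.$$
\end{enumerate}
\end{cor}

\begin{proof}
(1). Apply Proposition \ref{prop:window} with $p=1$. Let $\Lambda\to\infty$, and then $T\to\infty$. For fixed $K$ and fixed $W\in\W$, we obtain
\begin{equation}\label{eq:small}
\sum_{n\in\I(\Lambda,K)}\|\Pi_nW\Pi_n\|^2=o(\Lambda).
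\end{equation}
By the Arzel\`a--Ascoli theorem, $\W$ contains a finite $\ve/2$-net for the supremum norm. By \eqref{eq:small} and Chebyshev's inequality, only $o(\Lambda)$ indices satisfy $\|\Pi_nW\Pi_n\|>\ve/2$ for some $W$ in the net. All other indices are quiet, and we conclude by \eqref{eq:count}.

(2). Let $\Lambda\ge\Lambda_0$. In Proposition \ref{prop:window}, take $T=\kappa\log\Lambda$ with $\kappa>0$ so small that $e^{CT}\le\Lambda^{1/(8p)}$. By Theorem \ref{thm:moments}, every real smooth $W$ with mean zero satisfies
\begin{equation}\label{eq:logwindow}
\Big(\sum_{n\in\I(\Lambda,K)}\|\Pi_nW\Pi_n\|^{2p}\Big)^{\frac1{2p}}\le C\Lambda^{\frac1{2p}}(\log\Lambda)^{-\frac12}|W|_*.
\end{equation}
Set
$$\gamma_j=\sup_{W\in\W}|\langle W,u_j\rangle|,\qquad\beta_n=\sum_{j\ge1}\gamma_j\|\Pi_nu_j\Pi_n\|,$$
where $u_j$ acts by multiplication. The numbers $\gamma_j$ decay faster than any power of $j$, while $|u_j|_*$ grows polynomially. Hence $\sum_j\gamma_j|u_j|_*<\infty$, and $\|\Pi_nW\Pi_n\|\le\beta_n$ for every $W\in\W$. Minkowski's inequality and \eqref{eq:logwindow}, applied to each $u_j$, give
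$$\sum_{n\in\I(\Lambda,K)}\beta_n^{2p}\le C\Lambda(\log\Lambda_0)^{-p}.$$
So at most $C\,C_1^{-2p}\Lambda/K$ indices have $\beta_n>\ve$. For large $C_1$, this is at most half of $\#\I(\Lambda,K)$.
\end{proof}

\section{A modified energy}\label{sec:energy}
This section turns property $\mathrm Q$ into a bound on the propagator. Dots denote time derivatives.

\begin{thm}\label{thm:barrier}
Suppose that $\{\dot V(t):t\in\R\}$ has property $\mathrm Q(K,\ve,\Lambda_0)$. Then for every integer $k\ge1$,
$$\|U(t)\|_{H^{2k}\to H^{2k}}\le C_k\Big(\Lambda_0+\big(\ve+K^{-1}\big)|t|\Big)^k,\qquad t\in\R.$$
The constant $C_k$ depends only on $k$, $\M$, and the bounds on $V$ and its derivatives.
\end{thm}

Put $P=P(t)=\Delta+V(t)$ and $c_0=1+\sup|V|$, so that $P+c_0\ge1$. In this section, $m$ is an even integer and $\|\cdot\|_m$ is the operator norm on $H^m$. Uniformly in $t$,
\begin{equation}\label{eq:equiv}
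\|\psi\|_{H^m}\asymp\|(P(t)+c_0)^{m/2}\psi\|.
\end{equation}
This follows by induction for $m\ge0$ and by duality for $m<0$. Constants may depend on $m$ and $k$, but not on $t$, $K$, $\ve$, $\Lambda_0$, or the set $\G$ chosen below.

\subsection{Functional calculus}
We use the Helffer--Sj\"ostrand formula (see \cite[Chapter 8]{DS}) together with Kato's square integrability of the resolvent \cite{K}. Write $z=x+iy$.

\begin{lemma}\label{lem:HS}
Let $F\in C_0^\infty(\R)$ satisfy $|F'|\le C_0$ and $|F^{(5)}|\le C_0K^{-4}$. There is a compactly supported complex measure $\omega$ on $\mathbb C$, with density bounded by $C\min(1,|y|/K)^4$, such that
\begin{equation}\label{eq:HS}
F(E)=\int(E-z)^{-1}\,d\omega(z),\qquad F'(E)=-\int(E-z)^{-2}\,d\omega(z),\qquad E\in\R.
\end{equation}
Let each of $R_1(z)$ and $R_2(z)$ be $(\Delta-z)^{-1}$ or $(P(t)-z)^{-1}$. Let $l\in\{1,2\}$, and let $S(z)$ be a continuous family of operators on $\{y\ne0\}$ with $\|S(z)\|_m\le|y|^{-l}$. Then
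\begin{equation}\label{eq:Kato}
\Big\|\int R_1(z)S(z)R_2(z)\,d\omega(z)\Big\|_m\le CK^{-l}.
\end{equation}
The constants depend on $F$ only through $C_0$.
\end{lemma}

\begin{proof}
Fix a complex-valued $\rho\in C_0^\infty(\R)$ with $\int\tau^q\rho(\tau)\,d\tau=i^q$ for $0\le q\le4$. The function $F_1(z)=\int F(x+\tau y)\rho(\tau)\,d\tau$ extends $F$, and
$$\bar\partial F_1(z)=\frac12\int F'(x+\tau y)(1+i\tau)\rho(\tau)\,d\tau.$$
This is bounded by $C$. The moments of $(1+i\tau)\rho(\tau)$ of orders $0$ to $3$ vanish, so by Taylor's formula it is also bounded by $C|y|^4K^{-4}$.

Let $L=K+\sup|F|$, and put $\tilde F=\zeta(y/L)F_1$, where $\zeta\in C_0^\infty(\R)$ equals $1$ on $[-1,1]$. The derivative of the cutoff contributes a bounded term supported in $\{|y|\ge K\}$. Thus $d\omega=\pi^{-1}\bar\partial\tilde F\,dx\,dy$ has the stated density. The Cauchy--Pompeiu formula gives the first identity in \eqref{eq:HS}, and differentiation gives the second.

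For the resolvent $R$ of any self-adjoint operator, the spectral theorem gives
$$\int_\R\|R(x+iy)\psi\|^2\,dx=\frac\pi{|y|}\|\psi\|^2.$$
By \eqref{eq:equiv}, the corresponding upper bound holds for $R_1$ and $R_2$ in $H^{\pm m}$, up to a constant. For $\psi\in H^m$ and $\varphi\in H^{-m}$, the Cauchy--Schwarz inequality therefore yields
\begin{align*}
\int_\R|\langle R_1SR_2\psi,\varphi\rangle|\,dx&\le|y|^{-l}\int_\R\|R_2(z)\psi\|_{H^m}\|R_1(\bar z)\varphi\|_{H^{-m}}\,dx\\
&\le C|y|^{-l-1}\|\psi\|_{H^m}\|\varphi\|_{H^{-m}}.
\end{align*}
Since $\int_\R\min(1,|y|/K)^4|y|^{-l-1}\,dy\le CK^{-l}$, this proves \eqref{eq:Kato}.
\end{proof}

\subsection{Construction of the energy}
Fix $\chi\in C_0^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$. Let $\G$ be a finite set of quiet indices $n$ with $nK\ge\Lambda_0$. Define $f$ by
\begin{equation}\label{eq:f}
f'(E)=\sum_{n\in\G}\chi(E/K-n),\qquad f(0)=0.
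\end{equation}
Then $0\le f(E)\le C\max(E,0)$. For a time-dependent operator $A$, write
$$\D A=\dot A+i[P,A],\qquad\text{so that}\qquad\frac d{dt}\big(U^*AU\big)=U^*(\D A)U.$$
Note that $\D$ obeys the Leibniz rule.

\begin{prop}\label{prop:energy}
There are operators $Y(t)$ such that $A(t)=f(P(t))+Y(t)$ satisfies, for every even $m\ge0$,
$$\|Y(t)\|_m\le CK^{-1},\qquad\|\D A(t)\|_m\le C\big(\ve+K^{-1}\big).$$
\end{prop}

\begin{proof}
\textbf{Step 1}. We first differentiate $f(P)$. Subtract from $f'$ a total of $\#\G$ disjoint translates of $\chi(\cdot/K)$ supported in $(-\infty,-c_0)$, and integrate from $-\infty$. This gives $F\in C_0^\infty(\R)$ with $F=f-K\#\G$ on $[-c_0,\infty)$. It satisfies the hypotheses of Lemma \ref{lem:HS} with $C_0$ depending only on $\chi$.

Write $R=(P-z)^{-1}$ and $R_0=(\Delta-z)^{-1}$, and define
$$X=\int R^2\dot VR\,d\omega.$$
We have $\dot R=-R\dot VR$ and $[P,R^2\dot VR]=R\dot VR-R^2\dot V$. Hence \eqref{eq:HS} gives
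\begin{equation}\label{eq:first}
\D f(P)=-\int R\dot VR\,d\omega=f'(P)\dot V-[P,X].
\end{equation}
Moreover,
\begin{align*}
\dot X&=\int R\big(R\ddot V-\dot VR^2\dot V-2R\dot VR\dot V\big)R\,d\omega,\\
f'(P)-f'(\Delta)&=\int R\,(RV+VR_0)\,R_0\,d\omega.
\end{align*}
All these integrals converge in norm, since the density of $\omega$ is $O(|y|^4)$. This also justifies differentiation under the integral sign. Multiplication by $V$, $\dot V$, or $\ddot V$ is bounded on $H^m$, and $\|R\|_m+\|R_0\|_m\le C/|y|$. Therefore \eqref{eq:Kato} implies
\begin{equation}\label{eq:X}
\|X\|_m+\|\dot X\|_m+\|f'(P)-f'(\Delta)\|_m\le CK^{-1}.
\end{equation}

\noindent\textbf{Step 2}. Next we remove the matrix elements of $\dot V$ which connect distant energies. Fix $\theta\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and put $\vartheta(r)=(1-\theta(r))/r$. Both functions belong to $H^1(\R)$. So each $\sigma\in\{\theta,\vartheta\}$ has the form $\sigma(r)=\int\check\sigma(\tau)e^{i\tau r}\,d\tau$ with $\check\sigma\in L^1(\R)$. Define
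$$T_\sigma(W)=\int\check\sigma(\tau)\,e^{i\tau\Delta/K}We^{-i\tau\Delta/K}\,d\tau.$$
Then $\|T_\sigma(W)\|_m\le C\|W\|_m$, and
\begin{equation}\label{eq:matrix}
\langle T_\sigma(W)u_{j'},u_j\rangle=\sigma\Big(\frac{E_j-E_{j'}}K\Big)\langle Wu_{j'},u_j\rangle.
\end{equation}
In particular, $W=T_\theta(W)+K^{-1}[\Delta,T_\vartheta(W)]$. Setting $Z=K^{-1}f'(\Delta)T_\vartheta(\dot V)$, we obtain
\begin{equation}\label{eq:second}
f'(\Delta)\dot V=f'(\Delta)T_\theta(\dot V)+[P,Z]-[V,Z],\qquad\|Z\|_m+\|\dot Z\|_m\le CK^{-1}.
\end{equation}

\noindent\textbf{Step 3}. We now use that the indices in $\G$ are quiet. Let $Q_n=\mathbf 1_{[nK,(n+1)K)}(\Delta)$. By \eqref{eq:matrix} and the support of $\theta$,
$$Q_nT_\theta(\dot V)=Q_nT_\theta(\Pi_n\dot V\Pi_n)\Pi_n.$$
Thus $\|Q_nT_\theta(\dot V)\psi\|\le C\ve\|\Pi_n\psi\|$ for $n\in\G$. Since $n\ge4$, the weight $1+E$ is comparable to $nK$ throughout the window of $\Pi_n$. So the same inequality holds in $H^m$. The operator $f'(\Delta)$ is bounded and equals $f'(\Delta)\sum_{n\in\G}Q_n$. Hence
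\begin{equation}\label{eq:third}
\|f'(\Delta)T_\theta(\dot V)\psi\|_{H^m}^2\le C\ve^2\sum_{n\in\G}\|\Pi_n\psi\|_{H^m}^2\le3C\ve^2\|\psi\|_{H^m}^2.
\end{equation}

Finally, take $Y=i(Z-X)$. Then $\D Y=\dot Y-[P,Z-X]$, and this cancels the commutators with $P$ in \eqref{eq:first} and \eqref{eq:second}. We are left with
$$\D A=\big(f'(P)-f'(\Delta)\big)\dot V+f'(\Delta)T_\theta(\dot V)-[V,Z]+\dot Y.$$
The proposition follows from \eqref{eq:X}, \eqref{eq:second}, and \eqref{eq:third}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:barrier}}
Put $\eta=\ve+K^{-1}$, and let $\psi(t)=U(t)\psi_0$ with $\psi_0$ smooth. We treat $t\ge0$; negative times are handled in the same way.

By \eqref{eq:equiv} and $0\le f(E)\le C(E+c_0)$ on $[-c_0,\infty)$, both $f(P)$ and $A$ map $H^{m+2}$ to $H^m$ with norm at most $C$. Proposition \ref{prop:energy} then shows that
$$\D(A^k)=\sum_{l=0}^{k-1}A^l(\D A)A^{k-1-l}$$
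maps $H^{2k-2}$ to $L^2$ with norm at most $C\eta$. It also shows that $A^k-f(P)^k$ maps $H^{2k-2}$ to $L^2$ with norm at most $C$. Integrating the derivative of $U^*A^kU\psi_0$, we get
\begin{equation}\label{eq:moment}
\|f(P(t))^k\psi(t)\|\le C\|\psi_0\|_{H^{2k}}+C(1+\eta t)\sup_{0\le r\le t}\|\psi(r)\|_{H^{2k-2}}.
\end{equation}

The constants do not depend on $\G$. Let $\G$ increase to the set of all quiet indices with $nK\ge\Lambda_0$. Then $f$ increases to a function $f_\infty$, and \eqref{eq:moment} holds for $f_\infty$ by monotone convergence. Each quiet window adds $K$ to $f_\infty$. By property $\mathrm Q$ and \eqref{eq:count},
$$f_\infty(E)\ge\frac K2\,\#\I(E/2,K)\ge\frac E8\qquad\text{for }E\ge2\Lambda_0.$$
Consequently $E+c_0\le8f_\infty(E)+C\Lambda_0$ on the spectrum of $P(t)$, and \eqref{eq:equiv} gives
$$\|\psi(t)\|_{H^{2k}}\le C\|f_\infty(P(t))^k\psi(t)\|+C\Lambda_0^k\|\psi_0\|.$$
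Write $N_k(t)=\sup_{0\le r\le t}\|U(r)\|_{2k}$. We have proved that
$$N_k(t)\le C\Lambda_0^k+C(1+\eta t)N_{k-1}(t).$$
Since $N_0=1$, the theorem follows by induction on $k$.\qed

\begin{rmk}
For $k=1$, the proof uses only the case $m=0$ of Lemma \ref{lem:HS} and Proposition \ref{prop:energy}, with $\psi_0$ in the domain of $\Delta$. It therefore applies to any nonnegative self-adjoint operator $\Delta$ with compact resolvent, provided that $V$ is a self-adjoint family of class $C^2$ in operator norm with $V$, $\dot V$, and $\ddot V$ bounded. Here $H^2$ means the domain of $\Delta$.
\end{rmk}

\section{Growth of Sobolev norms: Proofs of the main results}\label{sec:proofs}
Subtracting from $V(t)$ its spatial mean multiplies $U(t)$ by a scalar of modulus one. So we may assume that $V(t)$, and hence $\dot V(t)$, has mean zero for all $t$. Since $U(t)$ is unitary, interpolation gives
\begin{equation}\label{eq:interp}
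\|U(t)\|_{H^s\to H^s}\le\|U(t)\|_{H^{2k}\to H^{2k}}^{s/(2k)},\qquad0\le s\le2k.
\end{equation}

\subsection{Proof of Theorem \ref{thm:neg}}
Choose an integer $p$ with $\frac12-\frac1{2p}\ge\alpha$. For large $|t|$, apply Corollary \ref{cor:quiet}(2) to $\W=\{\dot V(r):r\in\R\}$ with $\Lambda_0=|t|^{1/2}$. Then $\ve+K^{-1}\le C(\log|t|)^{-\alpha}$, and Theorem \ref{thm:barrier} gives
$$\|U(t)\|_{H^{2k}\to H^{2k}}\le C_k\Big(|t|^{1/2}+\frac{C|t|}{(\log|t|)^\alpha}\Big)^k.$$
We conclude by \eqref{eq:interp}. Bounded values of $t$ are covered by \eqref{eq:universal}.\qed

\subsection{Proof of Theorem \ref{thm:erg}}
Fix $K$ and $\ve$. Corollary \ref{cor:quiet}(1) and Theorem \ref{thm:barrier} give
$$\limsup_{|t|\to\infty}|t|^{-k}\|U(t)\|_{H^{2k}\to H^{2k}}\le C_k\big(\ve+K^{-1}\big)^k.$$
Let $K\to\infty$ and $\ve\to0$, and apply \eqref{eq:interp}.\qed

\subsection{Proof of Corollary \ref{cor:ac}}
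Put $\mathcal U=U(T_0)$, so that $\mathcal U^l=U(lT_0)$. Suppose that $\mathcal U$ has absolutely continuous spectrum. Then there is a unit vector $\varphi$ whose spectral measure has a bounded density. By Parseval's identity on the circle,
\begin{equation}\label{eq:Bessel}
\sum_{l\in\mathbb Z}|\langle\mathcal U^l\varphi,v\rangle|^2\le C_\varphi\|v\|^2\qquad\text{for all }v\in L^2.
\end{equation}
Choose $\psi_0\in H^2$ with $\|\psi_0-\varphi\|\le1/4$. By Theorem \ref{thm:erg} with $s=2$,
$$M_N:=\max_{0\le l<N}\|\mathcal U^l\psi_0\|_{H^2}=o(N).$$
Let $\Pi=\mathbf 1_{[0,4M_N]}(\Delta)$. For $0\le l<N$, we have $\|(1-\Pi)\mathcal U^l\psi_0\|\le1/4$, and hence $\|\Pi\,\mathcal U^l\varphi\|^2\ge3/4$. Sum over $l$, and apply \eqref{eq:Bessel} to each eigenfunction in the range of $\Pi$. By \eqref{eq:Weyl},
$$\frac{3N}4\le C_\varphi\operatorname{rank}\Pi\le C(1+M_N)=o(N).$$
This is a contradiction.\qed

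\subsection{Proof of Theorem \ref{thm:bil}}
Weyl's law \eqref{eq:Weyl} holds in $\Omega$. By the remark at the end of Section \ref{sec:energy}, so does Theorem \ref{thm:barrier} for $k=1$. It thus suffices to prove \eqref{eq:small} for fixed $K$ and for real $W\in C^\infty(\overline\Omega)$ with mean zero. The proofs of Corollary \ref{cor:quiet}(1), Theorem \ref{thm:erg} for $s\le2$, and Corollary \ref{cor:ac} then apply unchanged.

Now $\Phi_t$ denotes the broken Hamiltonian flow. We use two facts from the theory of quantum ergodic billiards; see \cite{ZZ} and \cite[Section 2 and Appendix A]{DZ}.
\begin{enumerate}
\item[(a)] If $A$ is the identity, or a semiclassical pseudodifferential operator compactly supported in $\Omega$, and $a$ is its principal symbol, then
$$(2\pi h)^2\tr\big(\phi(h^2\Delta)A\big)\to\int_{T^*\Omega}\phi(|\xi|^2)\,a\,dx\,d\xi.$$
Also, $(1-\zeta)\phi(h^2\Delta)\zeta_0=O(h^\infty)$ in operator norm if $\zeta_0,\zeta\in C_0^\infty(\Omega)$ and $\zeta=1$ near the support of $\zeta_0$.
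\item[(b)] Let $\mathcal R_T\subset T^*\Omega\setminus0$ be the set of points whose trajectory meets $\partial\Omega$ finitely often for $|t|\le T$, always transversally and at smooth points. It is open and has full measure. If $a\in C_0^\infty(\mathcal R_T)$, $\zeta\in C_0^\infty(\Omega)$, and $|t|\le T$, then
$$\zeta e^{ith\Delta}\Op(a)e^{-ith\Delta}\zeta=\Op(\zeta^2\,a\circ\Phi_t)+O(h)$$
in operator norm. Here symbols compactly supported over $\Omega$ are quantized by operators compactly supported in $\Omega$.
\end{enumerate}

Put $h=\Lambda^{-1/2}$ and $d\nu=\phi(|\xi|^2)\,dx\,d\xi$. The seminorm
$$[A]_h^2=(2\pi h)^2\tr\big(\phi(h^2\Delta)A^*A\big)$$
is invariant under conjugation by $e^{ith\Delta}$. Fix $T$ and a real $a\in C_0^\infty(\mathcal R_T)$, and let $A=\Op(a)$. Comparing the two cases in (a) shows that no mass concentrates at $\partial\Omega$, so the trace formula in (a) also holds for multiplication by $W^2$. Expanding the square, we get
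\begin{equation}\label{eq:approx}
[W-A]_h\to\|W-a\|_{L^2(\nu)}.
\end{equation}

Choose $\zeta=1$ near the support of $A$. The trace norm of $A$ is $O(h^{-2})$. By (a) and cyclicity of the trace, we may therefore insert $\zeta$ on both sides of $e^{ith\Delta}Ae^{-ith\Delta}$ in the following expression, with error $O(h^\infty)$. Then (b) and (a) give
$$(2\pi h)^2\tr\big(\phi(h^2\Delta)A^*e^{ith\Delta}Ae^{-ith\Delta}\big)\to\int a\,(a\circ\Phi_t)\,d\nu,\qquad|t|\le T.$$
The left side is uniformly bounded. Integrating in time, we find that $[\langle A\rangle_T]_h$ converges to the $L^2(\nu)$ norm of $\frac1T\int_0^Ta\circ\Phi_t\,dt$. Now let $a\to W$ in $L^2(\nu)$. Time averaging does not increase $[\,\cdot\,]_h$ or the $L^2(\nu)$ norm, so \eqref{eq:approx} yields
$$\limsup_{h\to0}\,[\langle W\rangle_T]_h\le\Big\|\frac1T\int_0^TW\circ\Phi_t\,dt\Big\|_{L^2(\nu)}\le C\sup_{T'\ge T}\|\Av_{T'}(W)\|_{L^2(\mu)}.$$
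Finally, \eqref{eq:overlap} and \eqref{eq:freeze} remain valid in $\Omega$, and they give
$$\frac1\Lambda\sum_{n\in\I(\Lambda,K)}\|\Pi_nW\Pi_n\|^2\le C[\langle W\rangle_T]_h^2+C(hKT)^2\|W\|_{L^\infty}^2.$$
Letting $h\to0$ and then $T\to\infty$ proves \eqref{eq:small}.\qed

\subsection{Further questions}\hfill\\
\noindent\textbf{(1)}. Power savings. Suppose that, for some $\beta>0$ and all large $\Lambda_0$, property $\mathrm Q$ holds with $\ve+K^{-1}\le C\Lambda_0^{-\beta}$. Then Theorem \ref{thm:barrier} gives the bound $C|t|^{s/(2+2\beta)}$. A polynomial rate of quantum ergodicity near the diagonal would therefore give a polynomial gain in Theorem \ref{thm:neg}. We cannot prove such a rate, because \eqref{eq:Egorov} is useful only for times of order $|\log h|$.

\noindent\textbf{(2)}. Higher dimensions. Theorem \ref{thm:barrier} does not use the dimension. However, in dimension $d\ge3$ a window of bounded length near $\Lambda$ contains about $\Lambda^{(d-2)/2}$ eigenvalues on average, and Proposition \ref{prop:window} loses this factor. We do not know whether Theorem \ref{thm:erg} holds on negatively curved manifolds of dimension three.

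\noindent\textbf{(3)}. Spectral type. Corollary \ref{cor:ac} leaves room for both point and singular continuous spectrum. It would be interesting to know which periods and potentials produce the latter on a given hyperbolic surface.

\end{document}
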